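\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Neg}{Neg}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}
\begin{center}
{\large\bf Common Interlacing and Weighted Eulerian\\ Polynomials of Type $D$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Yang and Zhang proved the real-rootedness of Brenti's $q$-Eulerian polynomials of type $D$ for $q>0$, and of the affine Eulerian polynomials of type $D$. We extend both theorems.

In the finite case, we replace the parameter $q$ by an arbitrary nonnegative function of the set of negative entries of a signed permutation. The resulting descent polynomial, which has $2^n$ parameters, is always real-rooted and is interlaced by the classical Eulerian polynomial.

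In the affine case, we prove real-rootedness for every nonnegative function of the number of negative entries. We also show that the affine statement is false for arbitrary functions of the set of negative entries. The proofs use no computer calculation.

\noindent\emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 05A05, 20F55.

\section{Introduction}

Write $\des\pi$ for the number of indices $i$ with $\pi_i>\pi_{i+1}$ in a word $\pi$. By a theorem of Frobenius, the Eulerian polynomial
\[
S_n(x)=\sum_{\pi\in\mathfrak S_n}x^{\des\pi}
\]
has only real zeros. Brenti \cite{Bre} conjectured the same for all finite Coxeter groups, and Savage and Visontai \cite{SV} settled the last open case, type $D$. Other proofs for this type can be found in \cite{Bra2,Hya,Ma1,YZ2}. Dilks, Petersen and Stembridge \cite{DPS} made the analogous conjecture for affine descents, and type $D$ was again the last case to be resolved.

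Let $B_n$ be the group of signed permutations $\sigma=(\sigma_1,\dots,\sigma_n)$ of $[n]=\{1,\dots,n\}$, and let $\chi(\cdot)$ denote the indicator of a statement. The descent number and the affine descent number of type $D$ are
\[
\des_D\sigma=\des\sigma+\chi(\sigma_1+\sigma_2<0),\qquad
\widetilde{\des}_D\sigma=\des_D\sigma+\chi(\sigma_{n-1}+\sigma_n>0).
\]
Put $\Neg\sigma=\{|\sigma_i|:\sigma_i<0\}$. A \emph{weight} is a nonnegative function $w$ on the subsets of $[n]$ that is not identically zero. We study
\[
T_n(x;w)=\sum_{\sigma\in B_n}w(\Neg\sigma)\,x^{\des_D\sigma},\qquad
\widetilde T_n(x;w)=\sum_{\sigma\in B_n}w(\Neg\sigma)\,x^{\widetilde{\des}_D\sigma}.
\]
For $w(N)=q^{|N|}$, the first polynomial is $(1+q)D_n(x;q)$, where $D_n(x;q)$ is Brenti's $q$-Eulerian polynomial. For $w=1$, the second is twice the affine Eulerian polynomial $\widetilde D_n(x)$. Yang and Zhang obtained the following result, which confirmed Brenti's conjecture on $D_n(x;q)$ and completed the proof of the conjecture in \cite{DPS}.

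\begin{thm}[{\cite[Theorems 3.8 and 4.5]{YZ}}]\label{thm:YZ}
The polynomials $D_n(x;q)$, for $n\ge2$ and $q>0$, and $\widetilde D_n(x)$, for $n\ge3$, are real-rooted.
\end{thm}

More is known in type $B$. Br\"and\'en \cite[Section 6]{Bra1} allowed $n$ separate parameters $q_1,\dots,q_n$, as well as restrictions on the number of negative entries. Visontai and Williams \cite{VW} gave a stable multivariate refinement of his multiparameter theorem. In type $B$, the descent polynomial of $\{\sigma:\Neg\sigma=N\}$ depends only on $|N|$, whereas in type $D$ it depends on $N$ itself. Our first theorem says that no hypothesis on the weight is needed even so.

For real-rooted $f$ and $g$ with positive leading coefficients, write $f\preceq g$ if $\deg g-\deg f\in\{0,1\}$ and the zeros of $f$ and $g$ alternate weakly, starting from the right with a zero of $g$.

\begin{thm}\label{thm:D}
For every $n\ge2$ and every weight $w$, the polynomial $T_n(x;w)$ is real-rooted, and
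\[
S_n(x)\preceq T_n(x;w)\preceq xS_n(x).
\]
\end{thm}

The choice $w(N)=\prod_{i\in N}q_i$ gives the type $D$ analogue of Br\"and\'en's theorem. Weights with values in $\{0,1\}$ show that every nonempty union of cosets $\sigma\mathfrak S_n$ in the group $D_n$ has a real-rooted descent polynomial. In probabilistic terms, take any exchangeable random vector whose coordinates almost surely have distinct nonzero absolute values. Then its number of type $D$ descents is distributed as a sum of independent Bernoulli variables.

The corresponding affine statement is false, but it holds for all weights that depend only on the number of negative entries.

\begin{thm}\label{thm:aff}
\begin{itemize}
\item[(1)] If $n\ge3$ and $w(N)$ depends only on $|N|$, then $\widetilde T_n(x;w)$ is real-rooted.
\item[(2)] For each $n\in\{4,5,6,7,9\}$ there is a weight $w$ for which $\widetilde T_n(x;w)$ has nonreal zeros.
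\end{itemize}
\end{thm}

Part (1) covers the $q$-analogue of $\widetilde D_n(x)$ given by $w(N)=q^{|N|}$, and also the coefficient of each power of $q$ in it.

The proof of Theorem \ref{thm:YZ} rests on a recurrence in the last letter, which does not keep track of the set $\Neg\sigma$. We instead determine the signs of our polynomials at the zeros of $S_n(x)$ and $S_{n-2}(x)$. These sign conditions are linear in $w$, so they treat all weights at once.

Section 2 collects facts on sign changes of refined Eulerian polynomials. We prove Theorem \ref{thm:D} in Section 3 and Theorem \ref{thm:aff} in Section 4.

\section{Sign changes of refined Eulerian polynomials}

In this section we study the polynomials
\[
A_{n,j}(x)=\sum_{\pi\in\mathfrak S_n,\ \pi_1=j}x^{\des\pi}\qquad(1\le j\le n)
\]
as sequences in $j$, for a fixed negative $x$. Let $\Lop_df=x(1-x)f'+dxf$. The following identities are standard, see Conger \cite[Sections 2 and 3]{Con}:
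\begin{gather}
A_{n+1,1}=S_n,\quad A_{n+1,n+1}=xS_n,\quad A_{n+1,j+1}-A_{n+1,j}=(x-1)A_{n,j},\label{eq:diff}\\
A_{n+1,j}=(\Lop_{n-1}+1)A_{n,j},\quad A_{n+1,j+1}=\Lop_nA_{n,j},\quad S_{n+1}=(\Lop_n+1)S_n,\label{eq:op}\\
A_{n,j}(x)=x^{n-1}A_{n,n+1-j}(1/x).\label{eq:sym}
\end{gather}

We also use three known facts.
\begin{itemize}
\item The $n-1$ zeros of $S_n$ are negative and simple, and they are strictly separated by those of $S_{n-1}$. Thus $S_{n-1}(\xi)S_n'(\xi)>0$ at each zero $\xi$ of $S_n$. By \eqref{eq:sym}, the zeros are permuted by $\xi\mapsto1/\xi$, and $S_n(-1)=0$ exactly when $n$ is even.
\item We have $A_{n,i}\preceq A_{n,j}$ for $i<j$. This follows by induction from \cite[Theorem 2.4]{SV}.
\item If $f\preceq g$, then $fg'-f'g\ge0$ on the real line.
\end{itemize}

For a finite sequence $u$, let $\Delta u_j=u_{j+1}-u_j$. Zero terms are ignored in counting sign changes. We say that $u$ has \emph{type $(+,-)$} if no negative term precedes a positive term. Thus $u$ is unimodal if and only if $\Delta u$ has type $(+,-)$. Note that if $u$ has $k$ sign changes, then $\Delta u$ has at least $k-1$.

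\begin{lem}\label{lem:rolle}
Suppose that $\Delta u$ has at most one sign change. If the product of the two end terms of $u$ is nonpositive, then $u$ has at most one sign change. If both end terms vanish, it has none.
\end{lem}

\begin{proof}
We may assume that $u$ is unimodal. Two sign changes would make both end terms negative, and any negative term makes at least one end term negative.
\end{proof}

\begin{lem}\label{lem:row}
Let $x<0$.
\begin{itemize}
\item[(1)] The sequence $(A_{n,j}(x))_{j=1}^n$ and each of its iterated differences have at most one sign change.
\item[(2)] We have $A_{n,j+1}(x)^2\ge A_{n,j}(x)A_{n,j+2}(x)$ for $1\le j\le n-2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows by induction from \eqref{eq:diff} and Lemma \ref{lem:rolle}. For (2), put $f=A_{n-1,j}$ and $g=A_{n-1,j+1}$. By \eqref{eq:diff} and \eqref{eq:op},
\[
A_{n,j+1}^2-A_{n,j}A_{n,j+2}=(x-1)(A_{n,j+1}f-A_{n,j}g)=-x(1-x)^2(fg'-f'g),
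\]
which is nonnegative.
\end{proof}

We next use a discrete counterpart of Schoenberg's exponential splines \cite{Sch}. For $m\ge1$, let $\Gamma_m(t)$ be the continuous function on $\mathbb R$, linear between consecutive integers, with
\[
\Gamma_m(j)=A_{m+1,j+1}(x)\quad(0\le j\le m),\qquad \Gamma_m(t+m)=x\Gamma_m(t).
\]

\begin{lem}\label{lem:refl}
Let $x<0$ and $c\in\{0,\frac12\}$. Each of the two functions
\[
G_m^\pm(z)=\Gamma_m(cm+z)\pm\Gamma_m(cm-z)
\]
changes sign at most once on $[0,m]$.
\end{lem}

\begin{proof}
We have $G_m^-(0)=0$ and $G_m^+(m)=\frac12(x+1/x)G_m^+(0)$. By Lemma \ref{lem:rolle}, applied to the values at the breakpoints, it suffices to show that the slopes of $G_m^\pm$ change sign at most once. For $m=1$ there are at most two slopes.

Let $m\ge2$ and $\phi(t)=\lfloor t\rfloor-\lfloor t/m\rfloor$. For $t\notin\mathbb Z$, \eqref{eq:diff} gives $\Gamma_m'(t)=(x-1)\Gamma_{m-1}(\phi(t))$. The function $\phi$ is weakly increasing, and for such $t$ it satisfies $\phi(-t)=-\phi(t)$ and $\phi(t+m)=\phi(t)+m-1$. Hence
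\[
(G_m^\pm)'(z)=(x-1)G_{m-1}^\mp(z'),\qquad z'=\phi(cm+z)-c(m-1).
\]
Here $z'$ lies in $[0,m-1]$ and increases weakly with $z$, so the lemma follows by induction.
\end{proof}

For $0\le j\le m$, put $E_{m,j}(x)=\Gamma_m(j)+\Gamma_m(-j)$. From \eqref{eq:op} and \eqref{eq:sym} we get
\begin{equation}\label{eq:E}
E_{m+1,j}=(\Lop_m+1)E_{m,j},\qquad E_{m,j}(x)=x^{m-1}E_{m,j}(1/x).
\end{equation}
For $k<m$, the $k$th difference of $(E_{m,j})_j$ is $(x-1)^kG^\pm_{m-k}(j)$, with $c=0$ and sign $(-1)^k$. So for $x<0$ this sequence and all its iterated differences have at most one sign change.

\begin{lem}\label{lem:K}
Let $\xi<-1$ be a zero of $S_m$, and put
\[
K_j=\frac{E_{m,j}(\xi)}{(\xi-1)S_{m-1}(\xi)}\qquad(0\le j\le m).
\]
\begin{itemize}
\item[(1)] We have $K_0=K_1=K_m=0$, all $K_j$ are nonnegative, and $S_{m-2}(\xi)S_{m-1}(\xi)<0$.
\item[(2)] We have $2K_j\le jK_{m-1}$ for $j\le m/2$.
\end{itemize}
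\end{lem}

\begin{proof}
Write $X=-\xi$ and $p_j=\Gamma_m(j)/((\xi-1)S_{m-1}(\xi))$. Then $p_0=p_m=0$, $p_1=1$, $p_{m-1}=X$ and $K_j=p_j-p_{m-j}/X$. Hence $K_0=K_1=K_m=0<K_{m-1}$, and Lemma \ref{lem:rolle} gives $K_j\ge0$.

The end terms of $\Delta^2K$ are
\[
K_2=2(\xi-1)\frac{S_{m-2}(\xi)}{S_{m-1}(\xi)}\quad\text{and}\quad-\tfrac12(X+1/X)K_2.
\]
If $K_2=0$, then $K$ is convex or concave by Lemma \ref{lem:rolle}, and $K_0=K_1=K_m=0$ forces $K=0$. So $K_2>0$, which proves (1).

For (2), we apply Lemma \ref{lem:refl} with $c=\frac12$. Since $p_{m-1}-p_1=X-1>0$ and $p_{m+1}-p_{-1}=1-X<0$, we have $p_{m-j}\ge p_j$ for $0\le j\le m/2$. Therefore $K_{m-j}\ge K_j$ in this range.

Now let $Z_j=K_j+K_{m-j}=(1-1/X)(p_j+p_{m-j})$. The sequence $\Delta^2Z_j$ is proportional to $\Gamma_{m-2}(j)+\Gamma_{m-2}(m-2-j)$, so it has at most one sign change for $0\le j\le m/2-1$. Its first term is the sum of the end terms of $\Delta^2K$, which is negative. Thus $\Delta Z_0,\dots,\Delta Z_{\lfloor m/2\rfloor}$ first decreases and then increases, both weakly.

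If $\Delta Z_j>\Delta Z_0=K_{m-1}$ for some $j<\lfloor m/2\rfloor$, then the last two terms of this sequence are positive. This contradicts $\Delta Z_{m-1-i}=-\Delta Z_i$. Hence $2K_j\le Z_j\le jK_{m-1}$ for $j\le m/2$.
\end{proof}

The sign of $S_{m-2}(\xi)$ in (1) also follows from Ma's recent result \cite{Ma2} that the zeros of $S_{m-2}$ and $S_m$ interlace on each side of $-1$.

\section{The weighted Eulerian polynomials of type $D$}

This section is devoted to Theorem \ref{thm:D}. Throughout, $m=n-1$. Order the set $\Omega_m=\{(i,j):1\le i\le j\le m\}$ componentwise. For an order ideal $H$ of $\Omega_m$, put
\[
P_H(x)=\sum_{(i,j)\in H}\bigl(A_{m,j}(x)+xA_{m,i}(x)\bigr).
\]
Deleting the first letter shows that the summand is the descent polynomial of those $\pi\in\mathfrak S_n$ with $\{\pi_1,\pi_2\}=\{i,j+1\}$. In particular $P_{\Omega_m}=S_n$.

\begin{lem}\label{lem:ideal}
For each $N\subseteq[n]$ there is an order ideal $H$ such that
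\[
\sum_{\Neg\sigma=N}x^{\des_D\sigma}=S_n(x)+(x-1)P_H(x).
\]
\end{lem}

\begin{proof}
These $\sigma$ are the arrangements of fixed integers $v_1<\dots<v_n$. Take $H=\{(i,j):v_i+v_{j+1}<0\}$.
\end{proof}

We must therefore find the sign of $P_H$ at the zeros of $S_n$. For the next three lemmas, let $n\ge3$ and fix a zero $\xi=-X$ of $S_n$ with $X\ge1$. Put
\[
h_j=(X+1)\frac{A_{m,j}(\xi)}{S_m(\xi)},\qquad
\rho(H)=(X+1)\frac{P_H(\xi)}{S_m(\xi)}=\sum_{(i,j)\in H}(h_j-Xh_i).
\]
With $\beta=-h_1$, we have
\begin{equation}\label{eq:h}
\beta\ge0,\qquad h_m=X\beta,\qquad h_1+\dots+h_m=X+1,\qquad\rho(\Omega_m)=0.
\end{equation}
The inequality follows from Lemma \ref{lem:K}(1) if $X>1$, and from $S_{n-2}(-1)=0$ if $X=1$. By Lemmas \ref{lem:rolle} and \ref{lem:row}, one of $h$ and $-h$ is unimodal, and no positive term of $h$ precedes a negative term.

\begin{lem}\label{lem:cell}
If $h_i\le0$ and $j\ge i$, then $h_j\ge Xh_i$.
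\end{lem}

\begin{proof}
We may assume that $h_j<h_i$. Since $h_m\ge0$, the sequence $h$ is not unimodal. So $-h$ is unimodal and $h_i\le h_1$. Let $k$ be the last index with $h_k\le0$. Then $j\le k<m$, the terms $h_1,\dots,h_k$ are nonpositive, and $h$ increases weakly from $k$ on.

Put $f_l=A_{n,l}(\xi)/S_m(\xi)$, so that $f_1=1$, $f_n=-X$, $\Delta f=-h$ and $\sum_lf_l=0$. We have $1=f_1\le\dots\le f_{k+1}$. Hence the concave sequence $f_{k+1},\dots,f_n$ has a negative sum, which gives $f_{k+1}<-f_n=X$. By Lemma \ref{lem:row}(2), $f_{j+1}/f_j\le f_2/f_1$. Therefore $-h_j\le\beta f_j\le X\beta\le-Xh_i$.
\end{proof}

The sets $\Omega_b$ with $0\le b\le m$ are ideals of $\Omega_m$. We write
\[
\rho_b=\rho(\Omega_b)=\sum_{j=1}^b\bigl((X+1)j-X(b+1)\bigr)h_j.
\]
It is enough to consider these ideals.

\begin{lem}\label{lem:reduce}
If $\rho_b\ge0$ for all $b$, then $\rho(H)\ge0$ for every order ideal $H$.
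\end{lem}

\begin{proof}
Suppose not, and choose $H$ of largest size among the ideals minimizing $\rho$. Let $a$ be the largest first coordinate in $H$, so that $\Omega_a\subsetneq H$. By Lemma \ref{lem:cell}, $h_i>0$ for some $i\le a$. Hence $h_j\ge0$ for all $j\ge a$.

If $(a,a+1)\in H$, we could add $(a+1,a+1)$, whose contribution is $(1-X)h_{a+1}\le0$. So the largest $c$ with $(c,a+1)\in H$ satisfies $c<a$. Let $b$ be largest with $(c,b)\in H$, and let $\bar h\ge0$ be the mean of $h_{a+1},\dots,h_b$. We get an ideal by removing $\{(c,j):a<j\le b\}$, and another by adding $\{(c+1,j):a<j\le b\}$. The choice of $H$ gives
\[
Xh_{c+1}<\bar h\le Xh_c.
\]
Thus $h_c\ge0$, and $h_{c+1}$ is smaller than both $h_c$ and $\bar h$. So $h$ is not unimodal, and therefore $-h$ is unimodal and $h_1\ge h_c\ge0$. Then $h_1=h_m=0$ and all $h_j\le0$, contrary to \eqref{eq:h}.
\end{proof}

The next lemma is the main step.

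\begin{lem}\label{lem:main}
If $\rho_b\ge0$ whenever $h_b\le h_m$, then $\rho_b\ge0$ for all $b$.
\end{lem}

\begin{proof}
Suppose not, and let $b$ be the largest index at which $\rho_b$ is minimal. Then $h_b>h_m\ge h_1$, so $1<b<m$ and $h$ is unimodal. In particular $h_j\ge h_m\ge0$ for $j\ge b$.

Put $g=\Delta h$. Then $g$ takes both signs, $g_{m-1}=-Xg_1$, and one of $g$ and $-g$ is unimodal. It follows that, for some $r\ge1$, we have $g_j>0$ exactly when $j\le r$. Define
\begin{align*}
R_j&=\rho_j-\rho_{j-1}=jh_j-X(h_1+\dots+h_j),\\
Q_j&=R_{j+1}-R_j=jg_j-(X-1)h_{j+1}.
\end{align*}
If $Q$ had type $(+,-)$, then so would $R$, because $R_1=(X-1)\beta\ge0$. The sequence $(\rho_j)$ would then be unimodal with $\rho_0=\rho_m=0$, hence nonnegative. So $Q$ does not have type $(+,-)$.

\smallskip
\emph{Step 1: $X>2$ and $g$ is unimodal.}
We have $Q_j\le0$ for $j>r$, and
\[
Q_j-Q_{j-1}=(j+1-X)g_j-(j-1)g_{j-1}.
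\]
Suppose that $X\le2$. For $2\le j\le r$, this difference has the sign of $g_j/g_{j-1}-(j-1)/(j+1-X)$, which decreases weakly in $j$ by Lemma \ref{lem:row}(2). So $Q_1,\dots,Q_r$ is unimodal, and it starts with $Q_1=(2-X)g_1+(X-1)\beta\ge0$.

Suppose instead that $X>2$ and $-g$ is unimodal. Then $g_1\ge\dots\ge g_r$, and so $Q_1\ge\dots\ge Q_r$. In both cases $Q$ has type $(+,-)$, which has been excluded.

\smallskip
\emph{Step 2: comparison with a linear sequence.}
By the choice of $b$ we have $R_b\le0<R_{b+1}$. Since $h_b>X\beta$, the first inequality gives
\begin{equation}\label{eq:mean}
h_1+\dots+h_b>b\beta\ge0.
\end{equation}
Also $Q_b>0$, that is, $(b+1-X)h_{b+1}>bh_b$. Hence $b+1>X$ and $b\le r$.

Let $\ell_j=\lambda(j-1)-\mu$ be the least squares approximation to $h_1,\dots,h_b$, extended to all $j$, and put $e=h-\ell$. Thus $e_1,\dots,e_b$ is orthogonal to all sequences of degree at most one in $j$. Since $h_1<\dots<h_b$, we have $\lambda>0$. By \eqref{eq:mean}, $\ell_j>0$ for $j\ge b$. Set
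\[
\Lambda_J=\sum_{j=1}^J\bigl((X+1)j-X(J+1)\bigr)\ell_j
=\frac{J(J+1)}6\bigl(3(X-1)\mu-(X-2)(J-1)\lambda\bigr).
\]
Then $\Lambda_b=\rho_b<0$, so $\Lambda_J$ is negative and decreasing for $J\ge b$. From $\rho_b<\rho_{b+1}=\Lambda_{b+1}+(b+1-X)e_{b+1}$ we obtain $e_{b+1}>0$.

We claim that
\begin{equation}\label{eq:fit}
g_1\le\lambda,\qquad\beta\le\mu,\qquad g_i>\lambda\ \text{ for some }i\le b.
\end{equation}
This is clear if $e_1=\dots=e_b=0$. Otherwise orthogonality forces two sign changes, so $e_s>0>e_t$ for some $s<t\le b$. There are then indices $s\le k<i\le b$ with $g_k<\lambda<g_i$. As $g$ is unimodal, $g_j<\lambda$ for all $j\le k$. Hence $\mu-\beta=e_1\ge e_s>0$, and \eqref{eq:fit} follows.

The last part of \eqref{eq:fit} and the unimodality of $g$ show that, for $0\le\theta\le1$,
\begin{equation}\label{eq:theta}
(h_j-\theta\ell_j)_{j>b}\ \text{ is unimodal with a positive first term.}
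\end{equation}

\smallskip
\emph{Step 3: $\rho_m<0$.}
This will contradict \eqref{eq:h}. Write $\rho_m=\sum_jc_jh_j$ with $c_j=(X+1)j-X(m+1)$. Let $J\ge b$ be least with $c_{J+1}>0$. Since $c_m=m-X>0$, we have $J<m$.

Suppose first that $J>b$ and $e_J<0$. Take $\theta=h_J/\ell_J\in[0,1)$. By \eqref{eq:theta}, $c_j(h_j-\theta\ell_j)\le0$ for all $j>b$. Hence
\[
\rho_m\le\theta\Lambda_m+(1-\theta)\bigl(\rho_b-X(m-b)(h_1+\dots+h_b)\bigr)<0.
\]

In the remaining case, \eqref{eq:theta} gives $e_j\ge0$ for $b<j\le J$. Since $g$ is unimodal, all its terms are at least $g_{m-1}\ge-X\lambda$. So $h_j\le X(\beta+\lambda(m-j))$ for all $j$. Let $y=m-J$, and let $\nu=\lambda(J-1)/2-\mu$ be the mean of $\ell_1,\dots,\ell_J$. Then
\[
\rho_m\le\sum_{j\le J}c_j\ell_j+X\sum_{j>J}c_j\bigl(\beta+\lambda(m-j)\bigr)=\Lambda_J-Xy\,\Theta,
\]
where
\[
\Theta=J\nu-\beta\Bigl(J-\frac{(X-1)(y+1)}2\Bigr)-\frac{\lambda(y-1)}6\bigl(3J-(2X-1)(y+1)\bigr).
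\]
It suffices to prove that $\Theta\ge0$.

The bracket multiplying $\beta$ is the mean of $c_{J+1},\dots,c_m$, so it is positive. With $u=J-1$ and $v=y-1$, the last bracket is at most $3u-v$. By \eqref{eq:mean}, \eqref{eq:fit} and $\Lambda_J<0$,
\[
\beta\le\nu,\qquad\beta\le\mu\le\frac{(X-2)\lambda u}{3(X-1)},\qquad\nu\ge\frac{(X+1)\lambda u}{6(X-1)}.
\]
If $X\ge5$, the first bound on $\beta$ gives
\[
6\Theta/\lambda\ge\tfrac12(X+1)uv-v(3u-v)\ge0.
\]
If $2<X<5$, the second bound gives
\[
6\Theta/\lambda\ge\frac{5-X}{X-1}u^2-(5-X)uv+v^2\ge0,
\]
because $(5-X)(X-1)\le4$.
\end{proof}

We can now determine the sign of $P_H$.

\begin{prop}\label{prop:sign}
Let $n\ge2$. For every order ideal $H$ of $\Omega_{n-1}$ and every zero $\xi$ of $S_n$, we have $P_H(\xi)S_{n-1}(\xi)\ge0$. Equivalently, all residues of $P_H/S_n$ are nonnegative.
\end{prop}

\begin{proof}
We argue by induction on $n$. For $n=2$, the polynomial $P_H$ is $0$ or $S_2$.

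Let $n\ge3$. The set $H^*=\{(m+1-j,m+1-i):(i,j)\in\Omega_m\setminus H\}$ is an ideal, and \eqref{eq:sym} gives
\[
\frac{P_H(\xi)}{S_m(\xi)}=-\xi\,\frac{P_{H^*}(1/\xi)}{S_m(1/\xi)}.
\]
So we may assume that $\xi=-X\le-1$. By Lemmas \ref{lem:reduce} and \ref{lem:main}, it suffices to prove
\begin{equation}\label{eq:ind}
\rho_b\ge\frac{X-1}{X+1}\,b\,(h_m-h_b)\qquad(1\le b<m).
\end{equation}

Let $U_{n,b}=\sum_{j>b}A_{n,j}$. The descent polynomial of those $\pi\in\mathfrak S_n$ with $\max(\pi_1,\pi_2)>b$ is $V_{n,b}=U_{n,b}+bU_{n-1,b-1}$. By \eqref{eq:op} we have $U_{n,b+1}=\Lop_{n-1}U_{n-1,b}$. Together with $\Lop_{n-1}=\Lop_{n-2}+x$, this gives
\[
(\Lop_{n-1}+1)V_{n-1,b}=V_{n,b+1}+b(1+x)U_{n-2,b-1}.
\]
Put $\psi=V_{n-1,b}/S_{n-1}$. The left side equals $\psi S_n+x(1-x)\psi'S_{n-1}$. By the induction hypothesis, $1-\psi$ has nonnegative residues. It is also bounded at infinity, so $\psi'(\xi)\ge0$. Therefore
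\[
\frac{V_{n,b+1}(\xi)}{S_m(\xi)}+b(1-X)\frac{U_{n-2,b-1}(\xi)}{S_m(\xi)}\le0.
\]
The first quotient is $-\rho_b/(X+1)$. By \eqref{eq:diff}, the second is $(h_b-h_m)/(X+1)^2$. This proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:ideal} and Proposition \ref{prop:sign},
\[
\frac{T_n(x;w)}{S_n(x)}=ax+b-\sum_{S_n(\xi)=0}\frac{r_\xi}{x-\xi}
\]
with $a\ge0$ and all $r_\xi\ge0$. Unless it is constant, this function maps the upper half-plane into itself and increases between its poles. Hence $T_n(x;w)$ is real-rooted and $S_n\preceq T_n(x;w)$. Since $T_n(x;w)$ has no positive zeros, we also have $T_n(x;w)\preceq xS_n$.
\end{proof}

\begin{rem}
The set of negative entries cannot be replaced by the set of their positions. For $n=4$, give weight $1$ to the sign pattern $(+,+,+,+)$ and weight $3$ to $(+,-,+,-)$. The resulting polynomial is $(1+x)(1+10x+37x^2)$.
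\end{rem}

\section{The weighted affine Eulerian polynomials of type $D$}

We turn to Theorem \ref{thm:aff}. In this section $m=n-2$. We first expand $\widetilde T_n(x;w)$ in terms of the $E_{m,j}$, using a form of Conger's theorem on permutations with both ends fixed \cite[Theorem 10]{Con}.

\begin{lem}\label{lem:ends}
For $0\le i,j\le m$,
\[
\sum_{\tau\in\mathfrak S_m}x^{\chi(\tau_1\le i)+\des\tau+\chi(\tau_m>j)}=x\,\Gamma_m(i-j).
\]
\end{lem}

\begin{proof}
The identity is immediate for $j=0$ and for $j=m$. The exponent is the descent number of the word $(i+\frac12,\tau,j+\frac12)$. For $i,j<m$, replace the letter $m$ by $1$ and increase every other entry of this word by one. A peak becomes a valley, and the descent number is unchanged. So the sum depends only on $i-j$.
\end{proof}

For nonnegative integers $r,s$ with $r+s=m$, define
\[
F_{r,s}(x)=E_{m,0}(x)+2\sum_{j=0}^m\kappa_jE_{m,j}(x),
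\]
where
\[
\kappa_j=\frac{\min(j,m-j,r,s)+1}{(r+1)(s+1)}-\frac{(j+1)\chi(j\le r)}{(r+1)(r+2)}-\frac{(j+1)\chi(j\le s)}{(s+1)(s+2)}.
\]
The first term of $\kappa_j$ is $\Pr(Z=j)$, where $Z$ is a sum of independent uniform elements of $\{0,\dots,r\}$ and $\{0,\dots,s\}$.

\begin{prop}\label{prop:expand}
If $n\ge3$ and $w(N)=w_{|N|}$, then
\[
\widetilde T_n(x;w)=\binom n2x^2\sum_{s=0}^m\binom ms(w_s+2w_{s+1}+w_{s+2})F_{m-s,s}(x).
\]
\end{prop}

\begin{proof}
Fix $u=\sigma_1$, $v=\sigma_n$ and the set of the $m$ inner entries. For $z\in\{u,v\}$, let $M_z$ count the inner entries above $|z|$, and let $N_z$ count those below $-|z|$. For an inner entry $t$ we have
\begin{align*}
x^{\chi(u>t)+\chi(u+t<0)}&=x^{\chi(t<|u|)}+x\cdot x^{\chi(t<-|u|)}-x,\\
x^{\chi(t>v)+\chi(t+v>0)}&=x^{\chi(t>-|v|)}+x\cdot x^{\chi(t>|v|)}-x.
\end{align*}
We multiply these out and apply Lemma \ref{lem:ends}, in which the final terms $x$ correspond to $i=m$ and $j=0$. With $\Gamma=\Gamma_m$, the sum of $x^{\widetilde{\des}_D\sigma}$ over the arrangements of the inner entries is $x^2$ times
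\begin{multline*}
\Gamma(M_v-M_u)+\Gamma(N_u-N_v)+\Gamma(N_u+M_v)+\Gamma(-M_u-N_v)\\
-\Gamma(M_v)-\Gamma(-M_u)-\Gamma(N_u)-\Gamma(-N_v)+\Gamma(0).
\end{multline*}
This does not depend on the signs of $u$ and $v$.

Now average over the $n(n-1)\binom ms$ choices of $|u|$, $|v|$ and $s$ negative inner entries. This amounts to ordering the $n$ absolute values uniformly at random. Put $r=m-s$. Then $M_u$ and $M_v$ are uniform on $\{0,\dots,r\}$, their difference is symmetric, and
\[
\Pr(|M_u-M_v|=j)=\frac{2(r+1-j)}{(r+1)(r+2)}\qquad(0\le j\le r).
\]
The same holds for $N_u$ and $N_v$ with $s$ in place of $r$. The variables $M_u$ and $N_v$ are independent, since they depend on the relative orders within disjoint sets. So are $N_u$ and $M_v$. The average is therefore $\frac12F_{r,s}$, and summing over the signs of $u$ and $v$ gives the result.
\end{proof}

In the next two lemmas we assume $m\ge2$. Since $F_{r,s}=F_{s,r}$, we may also assume $s\le r$. Then $\kappa_j>0$ for $j>s$, while $\kappa_j=-(j+1)\gamma$ for $j\le s$, where
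\[
\gamma=\frac1{(s+1)(s+2)}+\frac1{(r+1)(r+2)}-\frac1{(r+1)(s+1)}
\]
satisfies $0<\gamma\le\frac1{(s+1)(s+2)}$. Direct summation gives
\begin{equation}\label{eq:mom}
\sum_j\kappa_j=0,\qquad\sum_jj\kappa_j=\frac m6,\qquad\sum_jj^2\kappa_j=\frac{m^2+m+4rs}{12}.
\end{equation}

\begin{lem}\label{lem:outer}
If $\xi<-1$ is a zero of $S_m$, then $F_{r,s}(\xi)S_{m-1}(\xi)\le0$.
\end{lem}

\begin{proof}
With $K$ as in Lemma \ref{lem:K}, we must show that $\sum_{j=2}^{m-1}\kappa_jK_j\ge0$. This is clear for $s\le1$, so let $s\ge2$. Put $\varphi_j=(j-1)(m-j)$, and let $\eta_j=K_j/\varphi_j\ge0$ for $2\le j\le m-1$.

We first show that $\eta_j\ge\min(\eta_i,\eta_l)$ for $i<j<l$. Otherwise choose $c$ with $\eta_j<c<\min(\eta_i,\eta_l)$, and let $Y=K-c\varphi$. At the indices $0,1,i,j,l,m$, the signs of $Y$ are $+,0,+,-,+,0$. So $\Delta Y$ has at least four sign changes, and $\Delta^3Y=\Delta^3K$ has at least two. This contradicts the observation following \eqref{eq:E}.

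For $2\le i\le m/2$ we have $2\varphi_i-i\varphi_{m-1}=(i-2)(m-2i)\ge0$. Thus Lemma \ref{lem:K}(2) gives $\eta_i\le\eta_{m-1}$, and hence $\eta_i\le\eta_j$ for all $j\ge i$. Since $s\le m/2$, it follows that $\kappa_j(\eta_j-\eta_s)\ge0$ for $2\le j\le m-1$. By \eqref{eq:mom} and $\gamma\le\frac1{12}$,
\[
\sum_{j=2}^{m-1}\kappa_jK_j\ge\eta_s\sum_{j=1}^m\kappa_j\varphi_j=\eta_s\Bigl(\frac{(r-s)^2+m}{12}-\gamma m\Bigr)\ge0.\qedhere
\]
\end{proof}

One more sign is needed, at $x=-1$.

\begin{lem}\label{lem:minus}
Let $t=\lfloor m/2\rfloor$. If $m$ is odd, then $(-1)^tF_{r,s}(-1)\ge0$. If $m$ is even, then $(-1)^{t-1}F_{r,s}'(-1)\ge0$.
\end{lem}

\begin{proof}
Put $u_j=(-1)^tE_{2t+1,j}(-1)=2(-1)^tA_{2t+2,j+1}(-1)$. For even $m$, \eqref{eq:E} gives $E_{m,j}(-1)=0$ and $E_{m+1,j}(-1)=-2E_{m,j}'(-1)$. In both cases we must therefore show that $\Phi_{r,s}=u_0+2\sum_j\kappa_ju_j$ is nonnegative.

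Let $d_j=u_j-u_{j+1}=4(-1)^tA_{2t+1,j+1}(-1)$ for $0\le j\le2t$. Then $d_j=d_{2t-j}$, $d_0=0$ and $\sum_jd_j=2u_0>0$. The sequence $\Delta^2d$ is proportional to $(A_{2t-1,j}(-1))_j$, which is a single term or vanishes at both ends. So it has no sign change, and $d$ is concave and nonnegative. Summation by parts gives $\Phi_{r,s}=\sum_jd_j\omega_j$, where $\omega_j=\frac12+2\sum_{i\le j}\kappa_i$. Explicitly,
\[
\omega_j=\frac12+2\Pr(Z\le j)-\min\Bigl(1,\frac{(j+1)(j+2)}{(r+1)(r+2)}\Bigr)-\min\Bigl(1,\frac{(j+1)(j+2)}{(s+1)(s+2)}\Bigr).
\]

We first prove that $\Phi_{r+1,s-1}\ge\Phi_{r,s}$ for $1\le s\le r$. As $d$ is symmetric and unimodal, it suffices to show that $\sum_{j=i}^{2t-i}\omega_j$ does not decrease, for $1\le i\le t$. The last two terms of $\omega_j$ change by
\[
2(j+1)(j+2)\Bigl(\frac{\chi(j\le r)}{(r+1)(r+2)(r+3)}-\frac{\chi(j<s)}{s(s+1)(s+2)}\Bigr).
\]
Let $G$ be the sum of these changes over $i\le j\le2t-i$. By the symmetry of $Z$, the terms $2\Pr(Z\le j)$ contribute a constant if $m$ is odd, and a constant plus $\Pr(i\le Z\le m-i)$ if $m$ is even.

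If $i<s$, we use $(r+1)(r+2)(r+3)-s(s+1)(s+2)\ge(r+1-s)(r+3)(s+2)$ to get
\begin{align*}
G&=\frac23i(i+1)(i+2)\Bigl(\frac1{s(s+1)(s+2)}-\frac1{(r+1)(r+2)(r+3)}\Bigr)\\
&\ge i(i+1)\Bigl(\frac1{(r+2)s}-\frac1{(r+1)(s+1)}\Bigr).
\end{align*}
If $i\ge s$, convexity gives
\[
G\ge\frac{2(2t-2i+1)(t+1)(t+2)}{(r+1)(r+2)(r+3)}\ge(2t-2i+1)\Bigl(\frac1{r+1}-\frac1{r+2}\Bigr).
\]
In each case the last expression is nonnegative, and for even $m$ it equals the decrease of $\Pr(i\le Z\le m-i)$. This proves the monotonicity.

It remains to treat $s=t$. Put $\hat\omega_j=\omega_j+\omega_{2t-j}$ for $j<t$, and $\hat\omega_t=\omega_t$. For odd $m$ we find
\[
\hat\omega_j=1-\frac{2(j+1)(j+2)}{(t+1)(t+3)}\quad(j<t),\qquad\hat\omega_t=\frac12-\frac{t+1}{t+3},
\]
so that $\sum_jj\hat\omega_j=0$. For even $m$ we find
\[
\hat\omega_j=1-\frac{t(j+1)(j+2)}{(t+1)^2(t+2)}-\frac{j(j+1)}{(t+1)^2}\quad(j<t),\qquad\hat\omega_t=\frac12-\frac t{t+1},
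\]
so that $\sum_jj\hat\omega_j=\frac{t(t-1)}{6(t+1)}$. In both cases $\hat\omega$ has type $(+,-)$. Since $d_j/j$ is nonnegative and weakly decreasing, there is a constant $c\ge0$ with
\[
\Phi_{r,s}=\sum_{j=1}^td_j\hat\omega_j\ge c\sum_{j=1}^tj\hat\omega_j\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
(1) For $n=3$, Proposition \ref{prop:expand} gives a multiple of $xS_3(x)$. Let $n\ge4$, and write $m+1=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. By Proposition \ref{prop:expand} and \eqref{eq:E},
\[
\widetilde T_n(x;w)=(1+x)^\varepsilon x^{k+1}g(x+1/x),
\]
where $g(y)$ is a nonzero polynomial of degree at most $k$ whose coefficient $c$ of $y^k$ is nonnegative.

Let $\xi_1<\dots<\xi_{k-1}$ be the zeros of $S_m$ below $-1$. Put $y_i=\xi_i+1/\xi_i$ for $i<k$, and $y_k=-2$. The sign of $S_{m-1}(\xi_i)$ is $(-1)^{m-1-i}$. So Lemmas \ref{lem:outer} and \ref{lem:minus} give $(-1)^{k-i}g(y_i)\ge0$ for $1\le i\le k$. Hence
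\[
\frac{g(y)}{(y-y_1)\cdots(y-y_k)}=c+\sum_{i=1}^k\frac{r_i}{y-y_i}
\]
with all $r_i\ge0$. It follows that all zeros of $g$ are real and at most $-2$. Therefore $\widetilde T_n(x;w)$ is real-rooted.

(2) Let $n\ge4$ and $w(N)=\chi(N=\{n\})$. Then $\sigma_1+\sigma_2<0$ exactly when $-n$ occupies one of the first two positions. Likewise $\sigma_{n-1}+\sigma_n>0$ exactly when it occupies neither of the last two. Hence
\begin{align*}
\widetilde T_n(x;w)&=xS_n+x(x-1)\bigl(S_{n-1}+(n-1)xS_{n-2}\bigr)\\
&\qquad+(1-x)\bigl(xS_{n-1}+(n-1)xS_{n-2}\bigr)\\
&=x\bigl(S_n+(n-1)(1-x)^2S_{n-2}\bigr).
\end{align*}
For $n=4$ this is $4x(1+x)(1+x+x^2)$. In general, write it in terms of $g$ as in (1). Real-rootedness would imply $g(-2)\ge0$. For $n=5,6,7,9$, however, the values of $g(-2)$ are $-16$, $-24$, $-112$ and $-768$.
\end{proof}

\begin{rem}
The weight in part (2) is a limit of rescaled product weights $\prod_{i\in N}q_i$ with all $q_i>0$. So the affine analogue of Br\"and\'en's multiparameter theorem also fails in these ranks. We have not determined whether $\widetilde T_n(x;w)$ is real-rooted for all weights once $n$ is sufficiently large.
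\end{rem}

\begin{thebibliography}{99}

\bibitem{Bra1} P. Br\"and\'en, On linear transformations preserving the P\'olya frequency property, Trans. Amer. Math. Soc. 358 (2006), 3697--3716.

\bibitem{Bra2} P. Br\"and\'en, Unimodality, log-concavity, real-rootedness and beyond, in: Handbook of Enumerative Combinatorics, CRC Press, 2015; arXiv:1410.6601.

\bibitem{Bre} F. Brenti, $q$-Eulerian polynomials arising from Coxeter groups, European J. Combin. 15 (1994), 417--441.

\bibitem{Con} M. Conger, A refinement of the Eulerian numbers, and the joint distribution of $\pi(1)$ and $\mathrm{Des}(\pi)$ in $S_n$, arXiv:math/0508112.

\bibitem{DPS} K. Dilks, T. K. Petersen and J. R. Stembridge, Affine descents and the Steinberg torus, Adv. in Appl. Math. 42 (2009), 423--444.

\bibitem{Hya} M. Hyatt, Recurrences for Eulerian polynomials of type B and type D, arXiv:1404.3110.

\bibitem{Ma1} S.-M. Ma, The half interlacing property among the types $A$, $B$ and $D$ Eulerian polynomials, arXiv:2608.02357.

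\bibitem{Ma2} S.-M. Ma, Sharp bounds and interlacing for linear combinations of Eulerian-type polynomials, arXiv:2611.37621.

\bibitem{SV} C. D. Savage and M. Visontai, The $\mathbf s$-Eulerian polynomials have only real roots, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

\bibitem{Sch} I. J. Schoenberg, Cardinal Spline Interpolation, SIAM, Philadelphia, 1973.

\bibitem{VW} M. Visontai and N. Williams, Stable multivariate $W$-Eulerian polynomials, J. Combin. Theory Ser. A 120 (2013), 1929--1945.

\bibitem{YZ} A. L. B. Yang and P. B. Zhang, Mutual interlacing and Eulerian-like polynomials for Weyl groups, arXiv:1401.6273.

\bibitem{YZ2} A. L. B. Yang and P. B. Zhang, The real-rootedness of Eulerian polynomials via the Hermite--Biehler theorem, DMTCS Proc. FPSAC 2015, 465--474.

\end{thebibliography}
\end{document}
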